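\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\def\w{\wedge}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\J{{\mathcal J}}
\def\B{{\mathcal B}}
\def\G{{\mathcal G}}
\def\H{{\mathcal H}}
\def\1{{\bf 1}}
\def\m{{\mathfrak m}}
\def\la{\langle}
\def\ra{\rangle}
\def\vp{\varphi}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title[Segre numbers of plurisubharmonic functions]{Segre numbers and King's formula for arbitrary plurisubharmonic singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u$ be a plurisubharmonic function on a complex manifold. We define its Segre numbers as the Lelong numbers of the singular parts of its Monge-Amp\`ere products, and prove Demailly's comparison theorem for them in every degree: only the set where the difference of two functions is unbounded has to be small. This contains the King formula of Andersson and Wulcan, which is the case $u=\log|f|+O(1)$. If $u\ge\log|f|+O(1)$, we show that King's formula holds in that case only. If $u\le \log|f|+O(1)$, as for the Green function of an arbitrary ideal sheaf, it is replaced by a sharp inequality. Finally, we give an ideal sheaf on the ball whose Segre numbers have no invariant representation by positive closed currents.
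\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a connected complex manifold of dimension $n$, let $\J\neq0$ be a coherent ideal sheaf with zero set $Z$, and let $f$ denote a tuple of local generators. At each point $x$ the ideal has Segre numbers $e_k(\J,x)$ and polar multiplicities $m_k(\J,x)$, \cite{T,GG,AM}. The Green function $G$ with poles along $\J$ is the upper envelope of the negative psh (plurisubharmonic) functions that are locally $\le\log|f|+O(1)$. Rashkovskii and Sigurdsson, \cite{RS}, proved that $G$ satisfies this bound itself, and that locally
\begin{equation}\label{form}
G=\log|f|+O(1)
\end{equation}
if $\J$ has bounded global generators.

For psh functions of the form \eqref{form}, Andersson and Wulcan, \cite{AW}, defined currents $(dd^cG)^k$ for all $k$; here $d^c=(i/2\pi)(\bar\partial-\partial)$. Their main theorem says that
\begin{equation}\label{king}
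\ell_x\big(\1_Z(dd^cG)^k\big)=e_k(\J,x),\qquad \ell_x\big(\1_{X\setminus Z}(dd^cG)^k\big)=m_k(\J,x),
\end{equation}
where $\ell_x$ is the Lelong number. Consequently the cycle part of the Siu decomposition of $\1_Z(dd^cG)^k$ is a sum of the distinguished varieties of $\J$ of codimension $k$, with positive integer coefficients. This extends King's formula, \cite{K}. The case $G=\log|f|$ is due to Andersson, Samuelsson Kalm, Wulcan, and Yger, \cite{ASWY}, and the passage to $G$ is a comparison theorem, proved on a resolution of $\J$.

Thus one of the two functions that are compared in \cite{AW} has analytic singularities, and their difference is bounded. In this paper we relax both assumptions. The second one is what restricts $\J$. For example, if $\J$ is the ideal of a non-Blaschke sequence on the line $z_2=0$ in the bidisc, then $G\ge\log|z_2|$, but $G=-\infty$ on the whole line.

\smallskip
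Let $u\not\equiv-\infty$ be any psh function and put $u_\lambda=\max(u,-\lambda)$, $\lambda\in\mathbb N$. We write $u\in\B_k(X)$ if the currents $(dd^cu_\lambda)^j$, $j\le k$, have locally bounded mass, uniformly in $\lambda$. For such $u$ let
\begin{equation}\label{defn}
[dd^cu]^k=\lim_\lambda(dd^cu_\lambda)^k,\qquad S_k(u)=[dd^cu]^k-\la dd^cu\ra^k,
\end{equation}
where $\la dd^cu\ra^k$ is the non-pluripolar product. The limit is taken along a free ultrafilter on $\mathbb N$, arbitrary but fixed throughout; one can equally well work along common subsequences. These currents are positive and closed, and we define the \emph{Segre numbers} and \emph{polar multiplicities} of $u$ by
\[
e_k(u,x)=\ell_xS_k(u),\qquad m_k(u,x)=\ell_x\la dd^cu\ra^k .
\]
If $u$ is not in $\B_k$ in any neighborhood of $x$ we let both be $+\infty$. So these numbers are defined for every psh function.

Andersson, Witt Nystr\"om, and Wulcan, \cite{AWW}, introduced the class $\G_{k-1}(X)$ of psh $u$ such that, for $j\le k-1$, $\la dd^cu\ra^j$ is locally finite and integrates $u$ locally. For these functions the limit in \eqref{defn} exists in the usual sense; see also \cite{ABW}. This includes functions of the form \eqref{form}, for which $[dd^cG]^k=(dd^cG)^k$ and $S_k(G)=\1_Z(dd^cG)^k$. The class $\B_n$ also contains the local potentials of all positive closed $(1,1)$-currents on compact K\"ahler manifolds, see Section~\ref{higher}. Outside $\G_{k-1}$ the currents may depend on the ultrafilter, and our results hold for every choice of it.

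Our main result is the following comparison theorem, in which $\H^s$ is the Hausdorff measure.

\begin{thm}\label{main}
Let $u$ and $v$ be psh on $X$ and let $1\le k\le n$. Assume that $u\le v+O(1)$ locally on $X$, and that $u=v+O(1)$ locally outside a closed set $A$ with $\H^{2(n-k)+1}(A)=0$. Then $u\in\B_k(X)$ if and only if $v\in\B_k(X)$, and for all $x\in X$,
\begin{equation}\label{mainineq}
e_k(u,x)\ge e_k(v,x),\qquad e_k(u,x)+m_k(u,x)\ge e_k(v,x)+m_k(v,x).
\end{equation}
\end{thm}

One can take for $A$ any analytic set of codimension $k$, but not one of codimension $k-1$, see Example~\ref{ex1}. Nothing is assumed about the unbounded loci of $u$ and $v$ themselves. When they lie in $A$, the second inequality is Demailly's comparison theorem, \cite[Section~III.7]{D}. Taking $A$ empty we get:

\begin{cor}\label{type}
If $u=v+O(1)$ locally on $X$, then $e_k(u,x)=e_k(v,x)$ and $m_k(u,x)=m_k(v,x)$ for all $k$ and $x$. If $u\in\B_k(X)$, the Siu decompositions of $S_k(u)$ and $S_k(v)$ have the same cycle part. Moreover, $u\in\G_{k-1}(X)$ if and only if $v\in\G_{k-1}(X)$.
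\end{cor}

For $v=\log|f|$ this gives the theorem in \cite{AW}. Lelong numbers of more general products with analytic singularities are compared by Sera, \cite{Se}. For cohomologous currents on a compact K\"ahler manifold, the statement about $m_k$ is due to Nguyen, Su, and Vu, \cite[Section~3]{NSV}, and the statement about $\G_{k-1}$ is in \cite{AWW}. Our arguments are local and use no resolution.

\smallskip
Next we let the difference be unbounded on a set of any size. Say that \emph{King's formula holds for $u$ at $x$} if $e_k(u,x)=e_k(\J,x)$ and $m_k(u,x)=m_k(\J,x)$ for $k=1,\dots,n$.

\begin{thm}\label{second}
Let $x\in Z$ and let $u$ be psh near $x$.

\noindent (i) Assume that $u\ge\log|f|+O(1)$. The set $A$ of points near which $u-\log|f|$ is unbounded is a union of distinguished varieties of $\J$. If $x\in A$ and $k$ is the codimension of $A$ at $x$, then
\[
e_j(u,x)\le e_j(\J,x)\ \text{ for } j<k,\qquad e_k(u,x)<e_k(\J,x).
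\]
Hence King's formula holds at $x$ if and only if $u=\log|f|+O(1)$ near $x$.

\noindent (ii) Assume that $u\le\log|f|+O(1)$. Then
\begin{equation}\label{lex}
\big(e_1(u,x),\dots,e_n(u,x)\big)\ge\big(e_1(\J,x),\dots,e_n(\J,x)\big)
\end{equation}
in the lexicographic order. There is a number $N_0$, depending only on $\J_x$, such that
\begin{equation}\label{poly}
\sum_{k=1}^nN^{n-k}e_k(u,x)\ge\sum_{k=1}^nN^{n-k}e_k(\J,x),\qquad N\ge N_0.
\end{equation}
Equality holds for some $N>N_0$ if and only if King's formula holds at $x$. In that case $\pi^*u$ and $\pi^*\log|f|$ have the same Lelong numbers at all points of $\pi^{-1}(x)$, for every smooth modification $\pi$.
\end{thm}

Part (i) is a converse to the theorem in \cite{AW}. Part (ii) applies to the Green function of any $\J$, provided that $G\not\equiv-\infty$. By \cite{BFJ,GZ}, its last conclusion means that $cu$ and $c\log|f|$ have the same multiplier ideal at $x$ for all $c>0$. When $u$ also comes from an ideal, one recovers the criterion for integral dependence of Gaffney and Gassler, \cite{GG}; see \cite{PTUV} for general local rings.

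Theorem~\ref{second} suggests that the Segre numbers might be lexicographically monotone for all pairs $u\le v$. This is false, see Example~\ref{ex2}.

\smallskip
One aim of \cite{AW} is a canonical representation of the Segre numbers by positive currents. For a general $\J$ it is proposed there to exhaust $X$ by relatively compact sets $X_i$, and it is asked in \cite[Remark~4.3]{AW} whether the currents $S_k(G_i)$ converge, where $G_i$ is the Green function of $\J|_{X_i}$. Our last result shows that no biholomorphically invariant construction can work for all $\J$.

\begin{thm}\label{nogo}
Let $n\ge3$. There is a coherent ideal sheaf $\J$ on the unit ball of $\C^n$ with the following property. For $2\le k\le n-1$, no positive closed $(k,k)$-current $M$ that is invariant under the automorphisms preserving $\J$ satisfies $\ell_xM\ge e_k(\J,x)$ for all $x$. Moreover, for each such $k$ there is an exhaustion by Bergman balls $X_i$ for which $S_k(G_i)$ does not converge.
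\end{thm}

The range of $k$ is optimal, since for $k=1$ one can take the divisorial part of $\J$, and for $k=n$ the measure $\sum_xe_n(\J,x)[x]$.

\smallskip
The paper is arranged as follows. Sections~\ref{segre} and \ref{prelim} contain background material and a mass estimate. In Section~\ref{higher} we discuss the products \eqref{defn} and compare non-pluripolar products. Section~\ref{lelong} relates the Segre numbers of $u$ to Lelong numbers of classical products. The three theorems are proved in Sections~\ref{pf1}, \ref{pf2}, and \ref{pf3}.

\section{Segre numbers}\label{segre}

Choose generic elements $h_1,\dots,h_n$ of $\J_x$. Starting with $P_0=X$, intersect the cycle $P_{k-1}$ with the divisor of $h_k$ and write the result as $V_k+P_k$, where $V_k$ collects the components that lie in $Z$. Then $e_k(\J,x)$ and $m_k(\J,x)$ are the multiplicities of $V_k$ and $P_k$ at $x$. We will only use that, by \cite[Theorem~1.1]{ASWY},
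\[
e_k(\J,x)=e_k(\log|f|,x),\qquad m_k(\J,x)=m_k(\log|f|,x).
\]

Let $\pi\colon\widetilde X\to X$ be a smooth modification on which $\J$ becomes the ideal of a divisor $D=\sum\alpha_jD_j$. Then $dd^c\pi^*\log|f|=[D]+\omega_f$, where $\omega_f$ is the pullback of the Fubini-Study form under the holomorphic map $[\pi^*f]$ to projective space, and
\begin{equation}\label{res}
\la dd^c\log|f|\ra^k=\pi_*\omega_f^k,\qquad S_k(\log|f|)=\pi_*\big([D]\w\omega_f^{k-1}\big),
\end{equation}
see \cite{AW}.

The map $\pi$ factors through the normalized blow-up $\pi^+\colon X^+\to X$ along $\J$. The \emph{distinguished varieties} are the images $V=\pi^+(W)$ of the components $W$ of its exceptional divisor. Let $D_j$ be the strict transform of $W$ and let $k$ be the codimension of $V$. The generic fibres of $W\to V$ have dimension $k-1$, and they are mapped finitely to projective space. Hence
\begin{equation}\label{dist}
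\pi_*\big([D_j]\w\omega_f^{k-1}\big)=c\,[V],\qquad c>0.
\end{equation}

\section{Preliminaries}\label{prelim}

In local coordinates we put $\beta=dd^c|z|^2$ and $\vp=\log|z|$. For a positive current $T$ of bidimension $(q,q)$ we write $\|T\|_U=\int_UT\w\beta^q$.

Monge-Amp\`ere products of locally bounded psh functions are local in the plurifine topology, \cite{BT2}, and the set $\{a>b\}$ is plurifine open if $a$ and $b$ are psh. The non-pluripolar product $\la dd^cw_1\w\dots\w dd^cw_j\ra$ is the increasing limit of the restrictions of $\bigwedge_i dd^c\max(w_i,-\lambda)$ to $\bigcap_i\{w_i>-\lambda\}$. It is symmetric, multilinear, and plurifine local, and it does not charge pluripolar sets. If its mass is locally finite, then it is closed. See \cite[Section~1]{BEGZ}.

We also use the following facts from \cite[Chapter~III]{D}. Let $a$ and $b$ be psh and locally bounded outside $0$, and let $T$ be a positive closed current of bidimension $(q,q)$, $q\ge1$. Then $aT$ has locally finite mass, so $dd^ca\w T=dd^c(aT)$ is defined. We have $\ell_0(dd^c\vp\w T)=\ell_0T$. If $a\le b+O(1)$, then
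\begin{equation}\label{dem}
\ell_0(dd^ca\w T)\ge\ell_0(dd^cb\w T),\qquad \ell_0(dd^ca)^k\ge\ell_0(dd^cb)^k .
\end{equation}

The next lemma adapts the proof of \cite[Theorem~III.4.5]{D} to a difference of psh functions.

\begin{lma}\label{mass}
Let $U$ be a neighborhood of $0\in\C^n$ and let $A\subset U$ be closed with $\H^{2(n-k)+1}(A)=0$. There are neighborhoods $U'\subset U''\Subset U$ of $0$, a compact set $K\subset U\setminus A$, and a constant $C$ such that the following holds. If $\Theta$ is a positive closed $(j,j)$-current with $j\le k-1$, if $a\le b$ are locally bounded and psh, and if $\kappa=\sup_K(b-a)$, then
\begin{align*}
\|dd^ca\w\Theta\|_{U'}&\le C\big(\|dd^cb\w\Theta\|_{U''}+\kappa\|\Theta\|_{U''}\big),\\
\|dd^cb\w\Theta\|_{U'}+\|(b-a)\Theta\|_{U'}&\le C\big(\|dd^ca\w\Theta\|_{U''}+\kappa\|\Theta\|_{U''}\big).
\end{align*}
\end{lma}

\begin{proof}
Fix $j$ and let $p=n-j-1$, so that $\H^{2p+1}(A)=0$. By \cite[Lemma~III.4.7]{D}, almost all unitary coordinates have the following property. For each splitting $z=(z',z'')$, where $z'$ consists of $p$ of the coordinates, there are small $r>\epsilon>0$ such that the shell $\{|z'|\le\epsilon,\ r-\epsilon\le|z''|\le r\}$ does not meet $A$. Let $K$ be the union of these shells.

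Fix a splitting. Let $\theta(z')\ge0$ be a test function in $\{|z'|<\epsilon\}$ that is $1$ near $0$. The form $\gamma=\theta(z')(dd^c|z'|^2)^p$ is closed, since it has top degree in $z'$. If $g(z'')\ge0$ is a test function in $\{|z''|<r\}$, then
\[
\int g\,(dd^cb-dd^ca)\w\Theta\w\gamma=\int(b-a)\,dd^cg\w\Theta\w\gamma .
\]
The shell contributes $O(\kappa\|\Theta\|_{U''})$ to the right-hand side.

If we take $g=1$ for $|z''|\le r-\epsilon$, there is no other contribution, and so
\[
\int g\,dd^ca\w\Theta\w\gamma\le\int g\,dd^cb\w\Theta\w\gamma+C\kappa\|\Theta\|_{U''}.
\]
If instead $g=r^2-|z''|^2$ there, then $dd^cg\w\gamma=-\beta\w\gamma$ on this set, and so
\[
\int g\,dd^cb\w\Theta\w\gamma+\int_{|z''|\le r-\epsilon}(b-a)\Theta\w\beta\w\gamma\le\int g\,dd^ca\w\Theta\w\gamma+C\kappa\|\Theta\|_{U''}.
\]
Near $0$ the sum of the forms $\gamma$ over all splittings is $\beta^p$, and the lemma follows.
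\end{proof}

\begin{cor}\label{mixed}
Let $A\subset X$ be closed with $\H^{2(n-k)+1}(A)=0$. Let $a_\lambda\le b_\lambda$ be locally bounded psh functions such that $b_\lambda-a_\lambda$ is locally uniformly bounded on $X\setminus A$. Assume that either the currents $(dd^ca_\lambda)^j$, $j\le k$, or the currents $(dd^cb_\lambda)^j$, $j\le k$, have locally uniformly bounded mass. Then so do
\[
(dd^ca_\lambda)^i\w(dd^cb_\lambda)^{j-i},\ \ j\le k,\qquad (b_\lambda-a_\lambda)(dd^ca_\lambda)^i\w(dd^cb_\lambda)^{j-i},\ \ j\le k-1 .
\]
\end{cor}

\begin{proof}
We use induction on $j$. If the mixed products of degree $j-1$ are bounded, Lemma~\ref{mass} allows us to exchange the factors in a product of degree $j$ one at a time. The last assertion then follows from the second inequality in the lemma.
\end{proof}

\section{Higher Monge-Amp\`ere products}\label{higher}

Let $u\in\B_k(X)$. Since $(dd^cu_\lambda)^k\ge\1_{\{u>-\lambda\}}\la dd^cu\ra^k$, the non-pluripolar product is locally finite, and $S_k(u)$ is positive and closed.

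The function $u_\lambda+\lambda$ vanishes outside $\{u>-\lambda\}$. Therefore $(u_\lambda+\lambda)(dd^cu_\lambda)^{k-1}=(u_\lambda+\lambda)\la dd^cu\ra^{k-1}$. If $\la dd^cu\ra^{k-1}$ is locally finite, it follows that
\begin{equation}\label{level}
(dd^cu_\lambda)^k=dd^cu_\lambda\w\la dd^cu\ra^{k-1}.
\end{equation}
In particular $\G_{k-1}\subset\B_k$, and $[dd^cu]^k=dd^c\big(u\la dd^cu\ra^{k-1}\big)$ for $u\in\G_{k-1}$, as shown in \cite{AWW}.

Suppose that $u$ is a local potential of a positive closed $(1,1)$-current on a compact K\"ahler manifold. Then $u$ differs by a smooth function from a global $\omega$-psh function $\phi$, for a large K\"ahler form $\omega$. By Stokes' theorem the masses of $(\omega+dd^c\max(\phi,-\lambda))^j$ do not depend on $\lambda$. Corollary~\ref{mixed}, with $A$ empty, shows that $u\in\B_n$.

The following inequality is the key to the first part of \eqref{mainineq}. The device of multiplying one function by $1-\delta$ is familiar from the proofs of monotonicity of non-pluripolar masses, \cite{WN,DDL,Vu}.

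\begin{prop}\label{np}
Let $u,v,w_1,\dots,w_j$ be psh, with $u\le v+O(1)$ and $u\le w_i+O(1)$. Put
\[
\Theta=\Big\la\bigwedge_i dd^cw_i\Big\ra,\quad \Theta_u=\Big\la dd^cu\w\bigwedge_i dd^cw_i\Big\ra,\quad \Theta_v=\Big\la dd^cv\w\bigwedge_i dd^cw_i\Big\ra .
\]
If these currents and $(v-u)\Theta$ have locally finite mass, then
\[
dd^c\big((v-u)\Theta\big)\le\Theta_v-\Theta_u .
\]
\end{prop}

\begin{proof}
Since $\Theta$ is closed, we may add constants and assume that $u\le v\le0$ and $u\le w_i$. Fix $m>0$ and $0<\delta<1$, take $\lambda>m/\delta$ and $L>\lambda+m$, and put
\[
b=(1-\delta)v_\lambda-m,\qquad a=\max(u,b),\qquad \Theta_L=\bigwedge_i dd^c\max(w_i,-L).
\]
At a point where $u\ge b$ we have $w_i\ge u>-L$ and $v\ge u\ge(1-\delta)v-m$, so that $v\ge-m/\delta>-\lambda$. As $a-b$ vanishes at all other points, $(a-b)\Theta=(a-b)\Theta_L$. Thus
\[
dd^c\big((a-b)\Theta\big)=dd^ca\w\Theta_L-dd^cb\w\Theta_L .
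\]
We now use plurifine locality. The right-hand side vanishes on $\{u<b\}$. On $\{u\ge b\}$ we have $dd^cb\w\Theta_L=(1-\delta)\Theta_v$, and on $\{u>b\}$ we have $dd^ca\w\Theta_L=\Theta_u$. Hence
\[
dd^c\big((a-b)\Theta\big)\ge\1_{\{u>b\}}\Theta_u-\Theta_v .
\]
Outside the pluripolar set $\{u=-\infty\}$ we have $a-b=\max(u-(1-\delta)v+m,0)$. As $\delta\to0$ this increases to $m-\min(v-u,m)$, and the sets $\{u>b\}$ increase to $\{v-u<m\}$. Therefore
\[
-dd^c\big(\min(v-u,m)\Theta\big)\ge\1_{\{v-u<m\}}\Theta_u-\Theta_v .
\]
It remains to let $m\to\infty$.
\end{proof}

\section{Lelong numbers}\label{lelong}

We work near $0\in\C^n$ with a smooth version of the Lelong-Jensen formula. Let $T$ be a positive closed current of bidimension $(q,q)$. Recall that $\nu(T,\tau)=\int_{\{\vp<\tau\}}T\w(dd^c\vp)^q$ is the normalized mass of $T$ in the ball of radius $e^\tau$, and that it decreases to $\ell_0T$ as $\tau\to-\infty$.

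Let $\chi$ be a smooth convex function that is constant on $(-\infty,-1]$ and equal to the identity on $[0,\infty)$. Then $\vp_s=s+\chi(\vp-s)$ is smooth and psh. Fix $t\ll0$, and for $s\le t-1$ put
\[
I_s(T)=\int(\vp_t-\vp_s)\,T\w(dd^c\vp_s)^q .
\]
We have $\vp_t-\vp_s=\int_s^t(1-\chi'(\vp-\tau))\,d\tau$. By Stokes' theorem, $T\w(dd^c\vp_s)^q$ has mass $\nu(T,\tau)$ on $\{\vp<\tau\}$ for $\tau>s$. It follows that
\begin{equation}\label{jensen}
(t-s-1)\,\ell_0T\le I_s(T)\le\int_s^t\nu(T,\tau)\,d\tau,\qquad\text{so}\qquad \lim_{s\to-\infty}\frac{I_s(T)}{|s|}=\ell_0T .
\end{equation}
The functional $I_s$ is defined on all currents. If $W$ has order zero, then
\begin{equation}\label{parts}
I_s(dd^cW)=\int W\w\alpha-\int W\w\alpha_s,
\end{equation}
where
\[
\alpha=\1_{\{\vp<t\}}\,dd^c\vp_t\w(dd^c\vp)^q,\qquad\alpha_s=\1_{\{\vp<t\}}(dd^c\vp_s)^{q+1}.
\]
Both forms are strongly positive and bounded. The form $\alpha$ is independent of $s$ and vanishes near $0$, and $\alpha_s$ is supported in $\{\vp\ge s-1\}$.

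\begin{lma}\label{sign}
If $T$ and $T'$ are positive and closed and $T-T'=dd^cW$, where $W$ is a positive current, then $\ell_0T\le\ell_0T'$.
\end{lma}

\begin{proof}
By \eqref{parts}, $I_s(T)-I_s(T')\le\int W\w\alpha$. Divide by $|s|$ and use \eqref{jensen}.
\end{proof}

Now let $u$ be psh near $0$. We omit the point $0$ from the notation and set $m_0(u)=1$. For $N>0$ the function $w_N=\max(u,N\vp)$ is locally bounded outside $0$, so we can define
\[
F_k(u,N)=\ell_0(dd^cw_N)^k,\qquad c_k(u,N)=\ell_0\big(dd^cw_N\w\la dd^cu\ra^{k-1}\big),
\]
the latter for $u\in\B_{k-1}$. The masses of such truncations are studied in detail by Pham, \cite{P}.

If $0\in Z$, choose $\pi$ as in Section~\ref{segre} so that $\J$ and the maximal ideal $\m$ at $0$ both become principal, with a total divisor that has normal crossings. Let $N_0$ be the largest ratio ${\rm ord}_E\J/{\rm ord}_E\m$, where $E$ runs over the components of $\pi^{-1}(0)$.

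\begin{prop}\label{trunc}
Let $1\le k\le n$ and let $u\in\B_{k-1}$ near $0$.

\noindent (a) $F_k(u,N)-NF_{k-1}(u,N)=c_k(u,N)-Nm_{k-1}(u)$.

\noindent (b) $c_k(u,N)$ is nondecreasing in $N$, and it is $o(N)$ as $N\to\infty$.

\noindent (c) $c_k(u,N)\le e_k(u)+m_k(u)$.

\noindent (d) If $u=\log|f|$ and $N\ge N_0$, then equality holds in (c).
\end{prop}

\begin{proof}
Put $R=\la dd^cu\ra^{k-1}$ and $q=n-k$.

(a) The function $w_N-N\vp$ vanishes outside $\{u>N\vp\}\cup\{0\}$. On $\{u>N\vp\}$ we have $(dd^cw_N)^{k-1}=R$ by plurifine locality, and neither current charges $0$. Thus
\[
(w_N-N\vp)(dd^cw_N)^{k-1}=(w_N-N\vp)R .
\]
Apply $dd^c$ and take Lelong numbers.

(b) The monotonicity follows from \eqref{dem}. The functions $w_N/N=\max(u/N,\vp)$ are uniformly bounded above, are bounded below by $\vp$, and tend to $0$ outside a pluripolar set. By dominated convergence the positive currents $N^{-1}dd^cw_N\w R$ tend to $0$, and hence so do their Lelong numbers.

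(c) We may assume that $u\in\B_k$. By \eqref{level}, $T_\lambda:=(dd^cu_\lambda)^k=dd^c(u_\lambda R)$. Let $s=1-\lambda/N$. On the support of $\alpha_s$ we have $N\vp\ge-\lambda$, and so $u_\lambda\le w_N$. By \eqref{jensen} and \eqref{parts},
\[
(t-s)\,\nu(T_\lambda,t)\ge I_s(T_\lambda)\ge I_s(dd^cw_N\w R)+\int(u_\lambda-w_N)R\w\alpha .
\]
The last integral is $o(\lambda)$. Indeed, $w_N$ is bounded on the support of $\alpha$, and $u_\lambda/\lambda\to0$ boundedly outside $\{u=-\infty\}$, a set that $R$ does not charge. Dividing by $|s|$ we get $\liminf_\lambda\nu(T_\lambda,t)\ge c_k(u,N)$. Hence $\nu([dd^cu]^k,t')\ge c_k(u,N)$ for $t'>t$. Since $t$ is arbitrary, (c) follows.

(d) Let $h=w_N-\log|f|=\max(N\vp-\log|f|,0)$. Then $dd^cw_N\w R-[dd^cu]^k=dd^c(hR)$. By \eqref{jensen} and \eqref{parts} it is enough to see that $\int hR\w\alpha_s$ is bounded as $s\to-\infty$. Outside $0$,
\[
\alpha_s\le C(dd^c\vp)^{q+1}+C\1_{\{s-1\le\vp\le s\}}\,d\vp\w d^c\vp\w(dd^c\vp)^q .
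\]
Cover $\pi^{-1}(0)$ by finitely many coordinate polydiscs $\{|y_i|<1\}$ in which, up to smooth bounded terms,
\[
\pi^*\vp=\sum_{i\in I}a_i\log|y_i|,\qquad \pi^*\log|f|=\sum_ib_i\log|y_i|,\qquad a_i>0 .
\]
For $i\in I$ we have $b_i\le Na_i$. Therefore
\[
0\le\pi^*h\le C+C\sum_{i\notin I}\big|\log|y_i|\big| .
\]
By \eqref{res}, $R=\pi_*\omega_f^{k-1}$. Outside the divisor, the forms $\omega_f$ and $\pi^*dd^c\vp$ have bounded coefficients, and $\pi^*(d\vp\w d^c\vp)$ has coefficients that are $O(\sum_{i\in I}|y_i|^{-2})$. So the first term in the bound for $\alpha_s$ gives a bounded contribution. For the second term, fix $i\in I$ and all variables except $y_i$. The condition $s-1\le\pi^*\vp\le s$ confines $\log|y_i|$ to an interval of bounded length, so the integral of $|y_i|^{-2}$ with respect to $y_i$ is bounded. The bound for $\pi^*h$ is independent of $y_i$ and integrable in the other variables. This proves (d).
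\end{proof}

If $u\in\B_k$, then (a) and induction give
\begin{equation}\label{iomdine}
F_k(u,N)=m_k(u)+\sum_{j=1}^kN^{k-j}\big(c_j(u,N)-m_j(u)\big)\le m_k(u)+\sum_{j=1}^kN^{k-j}e_j(u),
\end{equation}
with equality if $u=\log|f|$ and $N\ge N_0$. Notice that $m_n(u)=0$ when $u\in\B_n$. The identity in \eqref{iomdine} is a counterpart, with the unbounded barrier $N\vp$, of the limit formulas in \cite{B,AWW}. For $u=\log|f|$, $k=n$, and integers $N\ge N_0$, it expresses the multiplicity of $\J_0+\m^N$ in terms of Segre numbers, in the manner of the L\^e-Iomdine formulas, \cite{M}. We claim no novelty for that special case.

\section{Proof of Theorem~\ref{main}}\label{pf1}

The statement is local, so we may assume that $u\le v+C_0$ with $C_0\ge0$. Put
\[
h=v+C_0-u,\qquad h_\lambda=v_\lambda+C_0-u_\lambda .
\]
Then $h_\lambda\ge0$, and $h_\lambda$ is locally uniformly bounded outside $A$. By Corollary~\ref{mixed}, $u\in\B_k$ if and only if $v\in\B_k$. The same is true in a neighborhood of any given point. So the only case to consider is when both functions are in $\B_k$.

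For $0\le i\le k-1$ let
\[
\Theta_\lambda^i=(dd^cu_\lambda)^i\w(dd^cv_\lambda)^{k-1-i},\qquad \Theta^i=\big\la(dd^cu)^i\w(dd^cv)^{k-1-i}\big\ra,
\]
and let $\Theta_\lambda$ and $\Theta$ be the respective sums over $i$. Then
\[
(dd^cv_\lambda)^k-(dd^cu_\lambda)^k=dd^c(h_\lambda\Theta_\lambda).
\]
By Corollary~\ref{mixed} the positive currents $h_\lambda\Theta_\lambda$ have locally bounded mass. They therefore have a limit $W\ge0$ along the ultrafilter, and
\begin{equation}\label{total}
[dd^cv]^k-[dd^cu]^k=dd^cW .
\end{equation}
Lemma~\ref{sign} now gives the second inequality in \eqref{mainineq}.

On the set where $u>-\lambda$ and $v>-\lambda$ we have $h_\lambda\Theta_\lambda=h\Theta$. Hence $W\ge h\Theta$, and in particular each $h\Theta^i$ has locally finite mass. All non-pluripolar products of $dd^cu$ and $dd^cv$ of degree at most $k$ are locally finite by Corollary~\ref{mixed}. By Proposition~\ref{np}, and with its notation, the closed currents
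\[
Q_i=\Theta^i_v-\Theta^i_u-dd^c(h\Theta^i)
\]
are positive. Their sum telescopes:
\[
\sum_iQ_i=\la dd^cv\ra^k-\la dd^cu\ra^k-dd^c(h\Theta).
\]
Combining this with \eqref{total} we get
\[
S_k(v)+\sum_iQ_i-S_k(u)=dd^c(W-h\Theta).
\]
Since $W-h\Theta\ge0$, Lemma~\ref{sign} shows that
\begin{equation}\label{strict}
e_k(u,x)\ge e_k(v,x)+\sum_i\ell_xQ_i .
\end{equation}
This proves the first inequality in \eqref{mainineq}, and thus the theorem. \qed

\begin{proof}[Proof of Corollary~\ref{type}]
The equalities follow from Theorem~\ref{main}, applied in both directions with $A$ empty. The cycle part of a Siu decomposition is determined by the Lelong numbers, so only the last statement remains.

Let $u\in\G_{k-1}$. We know that all non-pluripolar products of $dd^cu$ and $dd^cv$ of degree at most $k$ are locally finite. We must show that those of degree at most $k-1$ integrate $u$ locally. By induction on the degree, exchanging one factor at a time, it suffices to prove the following: if $\Theta$ is such a product of degree $j-1\le k-2$, and $u$ is locally integrable with respect to $\Theta$ and $\Theta_u$, then it is so with respect to $\Theta_v$.

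Work in a ball $\{|z|<2r\}$ where $u\le-1$ and $u-v$ is bounded. Put $\psi=C(|z|^2-r^2)$ and $\tilde v=\max(v,u+\psi)$. If $C$ is large, then $\tilde v=v$ for $|z|<r/2$, and the bounded function $g=\tilde v-u-\psi\ge0$ has compact support. By Lemma~\ref{mass}, $\Theta_{\tilde v}$ is locally finite. Proposition~\ref{np}, applied to the pair $\tilde v$, $u+\psi$, gives
\[
\Theta_{\tilde v}\le\Theta_u+dd^c\psi\w\Theta+dd^c(g\Theta).
\]
Let $\theta\ge0$ be a test function that is $1$ near the support of $g$ and on $\{|z|\le r\}$. Let $\phi_i\le0$ be smooth psh functions decreasing to $u$ near the support of $\theta$. Test the inequality against $-\theta\phi_i\beta^{n-j}$. The last term contributes $-\int g\,dd^c\phi_i\w\Theta\w\beta^{n-j}\le0$, and the two other terms on the right stay bounded. By monotone convergence, $u$ is integrable with respect to $\Theta_v$ on $\{|z|<r/2\}$.
\end{proof}

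\begin{ex}\label{ex1}
For $k\ge2$ let $u=\log|(z_1,\dots,z_{k-1})|$ and $v=\log|(z_1,\dots,z_k)|$. Then $u\le v$, and the difference is locally bounded outside a linear space of codimension $k-1$. However, $e_k(u,0)=m_k(u,0)=0$ and $e_k(v,0)=1$. So both inequalities in \eqref{mainineq} fail.
\end{ex}

\section{Proof of Theorem~\ref{second}}\label{pf2}

We work in a small neighborhood of $x=0$.

\begin{proof}[Proof of part (i)]
Call a component $W$ of the exceptional divisor in $X^+$ \emph{deficient} if the generic Lelong number of $(\pi^+)^*u$ along $W$ is smaller than the order of $\J$ along $W$. Let $A'$ be the union of the images of the deficient components. Clearly $A'\subset A$.

Conversely, let $f^0$ be a local generator of the pullback of $\J$ to $X^+$. Over the complement of $A'$, the function $(\pi^+)^*u-\log|f^0|$ is psh on the regular part of $X^+$, by the Siu decomposition. Since $X^+$ is normal, it is locally bounded above at the singular points too, \cite{GR}. As $\pi^+$ is proper, $u\le\log|f|+O(1)$ locally outside $A'$. Hence $A=A'$.

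Assume that $0\in A$. After shrinking the neighborhood, $A$ has codimension $k$ and has a component $V\ni0$ of codimension $k$, which is the image of a deficient component. Theorem~\ref{main}, applied to the pair $\log|f|$, $u$, shows that $u\in\B_k$ and that $e_j(u)\le e_j(\J)$ for $j\le k$. By \eqref{strict} it remains to check that $\ell_0Q_{k-1}>0$.

Here $\Theta^{k-1}=\pi_*\omega_f^{k-1}$. Let $\nu_j\le\alpha_j$ be the generic Lelong number of $\pi^*u$ along $D_j$. Non-pluripolar products do not charge $Z$, so
\begin{align*}
\1_ZQ_{k-1}&=\pi_*\Big(\1_{|D|}\big(dd^c\pi^*\log|f|-dd^c\pi^*u\big)\w\omega_f^{k-1}\Big)\\
&=\sum_j(\alpha_j-\nu_j)\,\pi_*\big([D_j]\w\omega_f^{k-1}\big).
\end{align*}
All terms are positive currents, and by \eqref{dist} one of them is a positive multiple of $[V]$. Thus $\ell_0Q_{k-1}>0$. The last assertion in (i) now follows from Corollary~\ref{type}.
\end{proof}

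For part (ii) we need Rashkovskii's Green function of an isolated singularity. Let $a$ be psh near a closed ball $\overline B$ centered at $0$, and locally bounded outside $0$. Let $g_a$ be the regularized upper envelope of the negative psh functions on $B$ that are $\le a+O(1)$ near $0$. Then $g_a$ tends to $0$ at $\partial B$, and $(dd^cg_a)^n$ is the point mass at $0$ of size $\ell_0(dd^ca)^n$. Moreover, if $g_a\le g_b$ and the two masses agree, then $g_a=g_b$. See \cite[Sections~5 and 6]{R} and \cite[Section~2]{KR}. The following lemma is a routine consequence.

\begin{lma}\label{rees}
Let $a\le b+O(1)$ be psh and locally bounded outside $0$, and assume that $\ell_0(dd^ca)^n=\ell_0(dd^cb)^n$. Then $F_k(a,N)=F_k(b,N)$ for all $k$ and $N$. Moreover, $\ell_y(\pi^*a)=\ell_y(\pi^*b)$ for every smooth modification $\pi$ and all $y\in\pi^{-1}(0)$.
\end{lma}

\begin{proof}
We have $g_a=g_b\ge b+O(1)$. By Choquet's lemma there are psh functions $a_i=a+O(1)$ that increase almost everywhere to $g_a$. By upper semicontinuity of Lelong numbers,
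\[
\ell_y(\pi^*a)\le\ell_y(\pi^*g_a)\le\ell_y(\pi^*b).
\]
Let $\phi_i=\max(a_i,N\vp)$, and let $0\le\theta\le1$ be a test function that is $1$ near $0$. By \eqref{dem},
\[
F_k(a,N)\le\int\theta\,(dd^c\phi_i)^k\w(dd^c\vp)^{n-k}=\int\phi_i\,(dd^c\phi_i)^{k-1}\w dd^c\theta\w(dd^c\vp)^{n-k}.
\]
The $\phi_i$ are uniformly bounded near the support of $dd^c\theta$. By \cite{BT1} the integrals converge to the corresponding integral for $\max(g_a,N\vp)$. Shrinking the support of $\theta$ we get $F_k(a,N)\le F_k(g_a,N)\le F_k(b,N)$. The reverse inequalities hold because $a\le b+O(1)$.
\end{proof}

\begin{proof}[Proof of part (ii)]
By \eqref{dem}, $F_j(u,N)\ge F_j(\log|f|,N)$ for all $j$ and $N$. Let $k\le n$ be the largest integer such that $u\in\B_k$ near $0$.

If $k=n$, then \eqref{iomdine} shows that, for $N\ge N_0$,
\begin{equation}\label{chain}
\sum_jN^{n-j}e_j(u)\ge F_n(u,N)\ge F_n(\log|f|,N)=\sum_jN^{n-j}e_j(\J).
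\end{equation}
This is \eqref{poly}, and \eqref{lex} follows by letting $N\to\infty$.

If $k<n$, then $e_{k+1}(u)=+\infty$ and \eqref{poly} is trivial. By \eqref{iomdine} and parts (a) and (b) of Proposition~\ref{trunc},
\[
\sum_{j\le k}N^{k+1-j}e_j(u)+o(N)\ge F_{k+1}(u,N)\ge F_{k+1}(\log|f|,N)\ge\sum_{j\le k}N^{k+1-j}e_j(\J).
\]
Hence the first $k$ Segre numbers of $u$ dominate those of $\J$ lexicographically, and \eqref{lex} holds again.

King's formula clearly implies equality in \eqref{poly}. Conversely, assume equality for some $N_1>N_0$. Then $u\in\B_n$ and all terms in \eqref{chain} are equal at $N_1$. By \eqref{iomdine},
\[
c_j(u,N_1)=e_j(u)+m_j(u),\qquad j=1,\dots,n.
\]
Lemma~\ref{rees}, applied to $\max(u,N_1\vp)$ and $\max(\log|f|,N_1\vp)$, gives $F_j(u,N)=F_j(\log|f|,N)$ for all $j$ and all $N\le N_1$.

Write $\Delta e_j=e_j(u)-e_j(\J)$ and $\Delta m_j=m_j(u)-m_j(\J)$. By parts (a) and (d) of Proposition~\ref{trunc},
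\[
c_j(u,N)=e_j(\J)+m_j(\J)+N\Delta m_{j-1},\qquad N_0\le N\le N_1 .
\]
The left-hand side is nondecreasing in $N$, so $\Delta m_{j-1}\ge0$. Taking $N=N_1$ we get
\[
\Delta e_j=N_1\Delta m_{j-1}-\Delta m_j .
\]
Recall that $\Delta m_0=\Delta m_n=0$. If $j$ were the first index with $\Delta m_j>0$, we would have $\Delta e_i=0$ for $i<j$ and $\Delta e_j<0$, contrary to \eqref{lex}. Thus all $\Delta m_j$ and $\Delta e_j$ vanish, which is King's formula.

It follows that equality holds in \eqref{chain} for every $N\ge N_0$. For a smooth modification $\pi$ and $y\in\pi^{-1}(0)$, Lemma~\ref{rees} then gives
\[
\min\big(\ell_y(\pi^*u),N\ell_y(\pi^*\vp)\big)=\min\big(\ell_y(\pi^*\log|f|),N\ell_y(\pi^*\vp)\big).
\]
Since $\ell_y(\pi^*\vp)>0$, the proof is completed by letting $N\to\infty$.
\end{proof}

The condition $N>N_0$ in the equality statement cannot be relaxed. If $n\ge2$, $\J=\m$, and $u=\log|z_1|$, then $N_0=1$ and \eqref{poly} reads $N^{n-1}\ge1$.

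\begin{ex}\label{ex2}
Near $0\in\C^2$ let
\[
\sigma(z_1)=\sum_{j\ge1}j^{-2}\log|z_1-e^{-j^2}|,\qquad b=\max(\sigma(z_1),\log|z_2|),
\]
and put $u=\log|z_1|+\sigma(z_1)$ and $v=\log|z_1|+b$. Then $u\le v\le\log|z_1|$. Notice that $\sigma(0)=-\infty$, although $dd^c\sigma$ has no mass at $0$.

The current $dd^cu$ is carried by countably many lines. So $\la dd^cu\ra=0$, and $(e_1,e_2)(u,0)=(1,0)$.

The function $b$ is locally bounded outside a countable compact set. Hence $\la dd^cv\ra=dd^cb$ and $S_1(v)=[z_1=0]$. By \cite[Section~III.4]{D}, $v\in\G_1$ and
\[
[dd^cv]^2=dd^cv\w dd^cb\ge[z_1=0]\w dd^cb=[0],
\]
since $b(0,z_2)=\log|z_2|$. Thus $e_1(v,0)=1$ and $e_2(v,0)\ge1$. So lexicographic monotonicity fails for the pair $u\le v$.

Now let $\J=(z_1)$. King's formula holds for $u$ at $0$, although $u-\log|z_1|$ is unbounded. So the last assertion of Theorem~\ref{second}~(i) does not extend to the situation in (ii). On any smooth modification, $\pi^*\sigma$ has Lelong number zero at the points over $0$, because each term is bounded there and the tails of the series have small local mass. Hence $\pi^*v$ and $\pi^*\log|z_1|$ have the same Lelong numbers over $0$, whereas King's formula fails for $v$. So the last implication in (ii) cannot be reversed.
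\end{ex}

\section{Proof of Theorem~\ref{nogo}}\label{pf3}

We realize the ball as the Siegel domain
\[
\Omega=\{(z,w)\in\C^{n-1}\times\C:\ \rho>0\},\qquad \rho={\rm Im}\,w-|z|^2 .
\]
Let $\Gamma$ be the group of Heisenberg translations
\[
(z,w)\mapsto\big(z+a,\ w+t+2i\,z\cdot\bar a+i|a|^2\big),\qquad a\in\Z[i]^{n-1},\ t\in\Z .
\]
It acts freely and properly discontinuously and preserves $\rho$, and the induced function $\rho\colon\Omega/\Gamma\to(0,\infty)$ is proper. Put $\omega_0=dd^c|z|^2=-dd^c\rho$. The Hermitian form $\omega=\omega_0+d\rho\w d^c\rho$ is invariant under $\Gamma$ and under translations in $w$.

Let $B_m$ be the Euclidean ball of radius $1/4$ centered at $(0,i(m+1))$. It embeds in $\Omega/\Gamma$, and $m<\rho<m+2$ on it. On $B_m$ the form $\omega$ is comparable to $\beta$, uniformly in $m$.

\begin{lma}\label{cusp}
If $M$ is a $\Gamma$-invariant positive closed current on $\Omega$ of bidimension $(q,q)$, $q\ge1$, then $\sup_{m\ge1}\|M\|_{B_m}<\infty$.
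\end{lma}

\begin{proof}
We regard $M$ as a current on $\Omega/\Gamma$. Consider the positive measures
\[
\mu_1=M\w d\rho\w d^c\rho\w\omega_0^{q-1},\qquad\mu_2=M\w\omega_0^q .
\]
If $g$ is a test function on $(0,\infty)$, then $M$ annihilates $d\big(g(\rho)d^c\rho\w\omega_0^{q-1}\big)$. This means that
\[
\int g'(\rho)\,d\mu_1=\int g(\rho)\,d\mu_2 .
\]
Take $g(t)=\theta(t)\kappa(t-m)$, where $\theta,\kappa\ge0$ are fixed smooth functions as follows. The function $\theta$ vanishes near $0$ and is $1$ for $t\ge1/2$. The function $\kappa$ is nonincreasing, is $1$ for $t\le-1/2$ and $0$ for $t\ge3$, and satisfies $\kappa>0$ and $\kappa'<0$ on $[0,2]$. We get
\[
\int\theta(\rho)\kappa(\rho-m)\,d\mu_2-\int\kappa'(\rho-m)\,d\mu_1=\int\theta'(\rho)\,d\mu_1 .
\]
The right-hand side is independent of $m$. Hence $M\w\omega^q=\mu_2+q\mu_1$ has uniformly bounded mass on the sets $\{m<\rho<m+2\}$.
\end{proof}

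The smooth hypersurface $H=\{z_1\in\Z[i]\}$ is $\Gamma$-invariant. For each $m\ge4$ choose a $(1/m)$-separated set $P_m\subset H$, at distance less than $1/8$ from the center of $B_m$, with at least $c\,m^{2n-2}$ points. Here and below $c$ denotes positive constants that are independent of $m$. The set $P=\Gamma\big(\bigcup_mP_m\big)\subset H$ is closed and discrete in $\Omega$. Let $\J$ be the product of the radical ideal sheaves of $H$ and $P$. It is coherent and $\Gamma$-invariant.

In coordinates $\zeta$ centered at a point $x\in P$ we can take $\log|f|=\log|\zeta_1|+\log|\zeta|$. For $k\le n-1$ we then have
\[
S_k(\log|f|)=[\zeta_1=0]\w(dd^c\log|\zeta|)^{k-1},
\]
and thus $e_k(\J,x)=1$.

Let $2\le k\le n-1$ and $q=n-k$, so that $1\le q\le n-2$. Suppose that $M$ is a $\Gamma$-invariant positive closed $(k,k)$-current with $\ell_xM\ge e_k(\J,x)$ for all $x$. The balls of radius $1/(2m)$ centered at the points of $P_m$ are disjoint and lie in $B_m$. Each of them carries mass at least $c\,m^{-2q}$. Hence
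\[
\|M\|_{B_m}\ge c\,m^{2n-2-2q}\ge c\,m^2,
\]
which contradicts Lemma~\ref{cusp}. This proves the first assertion.

For the second one, note that on each Bergman ball $\J$ is generated by finitely many bounded functions, by Cartan's Theorem~A. So $\ell_xS_k(G_i)=e_k(\J,x)$ for $x\in X_i$. Suppose that $S_k(G_i)$ converged for every exhaustion by Bergman balls. Any two exhaustions have subsequences that can be interlaced, so the limit $M$ would be independent of the exhaustion. The group $\Gamma$ permutes the exhaustions and the Green function is biholomorphically invariant, so $M$ would be $\Gamma$-invariant. Finally, $\ell_xM\ge e_k(\J,x)$ by upper semicontinuity of Lelong numbers. We have just seen that this is impossible. \qed

\end{document}
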